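# Mobility edges of an interacting condensate in generalized Aubry–André lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using a sum rule based on reflection symmetry, we prove that a mean-field condensate on the infinite generalized Aubry–André lattice has mobility edges in its Bogoliubov spectrum. At every interaction strength the low-frequency excitations are extended, and the total width of the localized spectrum is bounded below by an explicit function of the condensate density at four phases. At weak interaction the criterion is sharp: away from one critical curve, a mobility edge exists if and only if the non-interacting lattice has localized states. In particular, arbitrarily weak interactions create a mobility edge throughout the insulating phase of the ordinary Aubry–André model. In deep lattices, a mobility edge persists up to interactions comparable to the lattice depth.

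---

Interference in an irregular potential can confine a quantum particle that would classically escape [1]. In the quasiperiodic Aubry–André (AA) chain, all eigenstates localize at the same potential strength [2]. The generalized Aubry–André (GAA) chain of Ganeshan, Pixley and Das Sarma instead has a mobility edge (ME) between extended and localized states [3]. Its position is known exactly and has been established rigorously [4]. These results depend on the special form of the potential, which interactions modify.

An *et al.* realized the GAA model with interacting atoms on 21 sites [5]. From the two extremal states they inferred that the ME survives interactions, and that interactions produce one even in the AA case. The second effect was later measured with tunable interactions and described by an approximate GAA potential [6]. The closest theoretical work concerns Bogoliubov excitations of a condensate at finite density. Lellouch and Sanchez-Palencia [7] and Utesov, Kim and Flach [8] found extended phonons and one or more MEs, using numerics and approximate effective models. To our knowledge these MEs have not been proved to exist. Rigorous stability results for the linear model [9] require a perturbation that is small in an analytic norm. No such bound is available for a condensate that forms out of localized states.

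In this work, we prove that these MEs exist and determine where they occur at weak interaction. We also obtain a criterion that holds at every interaction strength. The method extends the even–odd trace argument of Thouless [10] and of Avron, van Mouche and Simon [11], written in terms of the xi function of Gesztesy and Simon [12], to the Bogoliubov problem. Complete proofs are in the Supplemental Material.

We set the tunneling to $J=1$. The GAA Hamiltonian is

$$(Hx)_n=-x_{n+1}-x_{n-1}+V(\phi+n\beta)x_n,\qquad V(\theta)=\frac{\Delta\cos\theta}{1-\alpha\cos\theta},\tag{1}$$

with $\Delta>0$, $|\alpha|<1$ and $\beta=2\pi b$. We assume $\mathrm{dist}(nb,\mathbb Z)\ge c/(n\log^2 n)$ for $n\ge2$. This holds for almost every $b$, including the experimental value $(\sqrt5-1)/2$. We write $\sigma_H$ for the spectrum and $E_0$ for its minimum. States are localized for $\alpha E+\Delta>2$ and extended for $\alpha E+\Delta<2$.

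Interactions enter through the Gross–Pitaevskii equation $i\dot\Psi=H\Psi+|\Psi|^2\Psi$. Its ground state at finite density is $\Psi_n=e^{-i\mu t}u(\phi+n\beta)$, where $u>0$ solves

$$-u(\theta+\beta)-u(\theta-\beta)+Vu+u^3=\mu u,\qquad U=\langle u^2\rangle .\tag{2}$$

Brackets denote the average over $\theta$, so $U$ is the interaction energy at the mean density. The map $\Psi_n\to(-1)^n\overline{\Psi}_n$ identifies this state with the highest state of the attractive lattice with parameters $(-\alpha,\phi+\pi)$. That is the screened branch studied in Ref. [5].

Bogoliubov modes of frequency $\omega$ satisfy $L_+L_-x=\lambda x$ with $\lambda=\omega^2$. The operators $L_\pm$ have hopping $-1$ and diagonal entries

$$a_-=V+u^2-\mu,\qquad a_+=V+3u^2-\mu .\tag{3}$$

We measure localization by the inverse localization length $\gamma(\lambda)$, which is the smallest nonnegative Lyapunov exponent of this equation. The spectrum $\Sigma$ in the variable $\lambda$ splits into an extended part $\Sigma_{\rm ext}$, where $\gamma=0$, and a localized part $\Sigma_{\rm loc}$, where $\gamma>0$. We say that there is an ME if both parts have positive Lebesgue measure $|\cdot|$.

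**Result 1.** *For every $\Delta>0$, $|\alpha|<1$ and $U>0$:*

*(a) Equation (2) has a unique solution $(u,\mu)$ with $u$ positive and continuous. The function $u$ is even and analytic.*

*(b) All excitations below some positive frequency are extended. Every interval $(0,\delta)$ contains a set of $\lambda$ of positive measure that carries quasiperiodic Bloch waves.*

*(c) The widths of the two parts of the spectrum obey*

$$|\Sigma_{\rm loc}|-|\Sigma_{\rm ext}|\ge K,\tag{4}$$

$$K=(a_+a_-)(0)-(a_+a_-)(\pi)-2(a_++a_-)(\tfrac\beta2)-2(a_++a_-)(\pi+\tfrac\beta2).$$

*Hence there is an ME whenever $K\ge0$. With $W=V(0)-V(\pi)$, this is guaranteed for*

$$0<U\le V(0)-\langle V\rangle+8-\sqrt{20W+80}.\tag{5}$$

By part (a), the condensate never localizes at fixed density. Its participation ratio on $N$ sites obeys $\mathrm{PR}/N\to\langle u^2\rangle^2/\langle u^4\rangle>0$. The ME is therefore a property of its excitations.

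Inequality (4) becomes an equality for the clean lattice, where both sides are $-(16+8U)$. For the AA lattice, $K\to4|E_0|(\Delta-2)$ as $U\to0$, which changes sign exactly at the self-dual point. In a deep AA lattice, Eq. (5) covers all interactions up to $U=\Delta-O(\sqrt\Delta)$.

The origin of Eq. (4) is as follows. For four choices of $\phi$ the lattice is mirror symmetric, twice about a site and twice about a bond. In each case a spectral shift function with values in $[0,1]$ compares the even modes with the odd ones. One combination of the four functions integrates to $K$. A topological constraint makes this combination nonpositive in every gap, and it equals $-1$ on the extended spectrum. A positive integral can then only come from localized spectrum. The argument uses the evenness of the screened potential, which interactions preserve.

Resolving the same combination in frequency gives the phase diagram at weak interaction.

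**Result 2.** *Fix $\Delta$ and $\alpha$.*

*(a) Suppose that $\mathcal S=\{(E-E_0)^2:E\in\sigma_H,\ \alpha E+\Delta>2\}$ is nonempty. Then $|\mathcal S|>0$, and $|\mathcal S\setminus\Sigma_{\rm loc}|\to0$ as $U\to0$. There is therefore an ME for all sufficiently small $U>0$.*

*(b) Suppose that $\alpha E_0+\Delta<2$, and let $\delta>0$. For sufficiently small $U$, an excitation is extended if $\alpha(E_0+\omega)+\Delta\le2-\delta$ and localized if $\alpha(E_0+\omega)+\Delta\ge2+\delta$. If $\alpha E+\Delta<2$ on all of $\sigma_H$, there is no ME for small $U$.*

This decides the existence of an ME at weak interaction everywhere off the curve $\max_{\sigma_H}(\alpha E+\Delta)=2$. If the linear lattice has an ME and an extended ground state, the interacting edges converge to the linear one. If the linear ground state is localized, interactions open a window of extended phonons below the localized spectrum. This produces a new ME, whose frequency tends to zero with $U$. The second case includes the AA model at every $\Delta>2$.

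The method also applies to the self-consistent single-particle Hamiltonian $H_{\rm eff}=H+u^2$, the finite-density analog of the effective model of Ref. [6]. For this operator, a recent theorem of Ge and Jitomirskaya [13] identifies the spectral type once the exponent is known to be positive.

**Result 3.** *For every $U>0$ and almost every $\phi$, the spectrum of $H_{\rm eff}$ is purely absolutely continuous near its lower edge. Suppose that $U<V(0)-\langle V\rangle-4$, or that $\mathcal S\neq\emptyset$ and $U$ is sufficiently small. Then, for almost every $\phi$, a part of the spectrum with positive measure is pure point, with exponentially decaying eigenfunctions.*

We have shown that MEs persist under mean-field interactions in the infinite GAA lattice, and that such interactions create them in the AA insulator. The results do not cover the self-trapped branch of Ref. [5] or fluctuations beyond Bogoliubov theory. For Bogoliubov modes we have proved a finite localization length, but not completeness of localized eigenfunctions. We also do not claim that the ME is unique, and the numerics of Ref. [8] indicate that it need not be. Since $K$ involves only the chemical potential and four local densities, Eq. (4) could be evaluated from site-resolved data in longer synthetic lattices.

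## Supplemental Material

### S1. Quoted results

A cocycle is a transfer matrix $S(\theta)$ iterated along $\theta\to\theta+\beta$. We call a real analytic symplectic $2d\times2d$ cocycle *regular* if the sum of its $d$ largest exponents is unchanged by $\theta\to\theta+iy$ for small $y$. An $SL(2,\mathbb R)$ cocycle is *subcritical* if it is regular and has zero exponent. We use the following results.

- **(Q1)** [14] The exponents of analytic cocycles are continuous in the cocycle, and regularity is an open condition. A cocycle is uniformly hyperbolic exactly when it is regular and has no zero exponent. Dominated splittings persist under perturbation and are analytic in the phase and in parameters.
- **(Q2)** [15] Consider an $SL(2,\mathbb R)$ cocycle sufficiently close to a constant in a fixed strip. It is analytically conjugate to a constant, with period $4\pi$, if its rotation number is Diophantine or rational relative to $\beta$.
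- **(Q3)** [16] Subcritical cocycles can be conjugated arbitrarily close to constants in a fixed strip. For almost every phase, a Schrödinger operator is purely absolutely continuous on its subcritical energies.
- **(Q4)** [4] An energy $E\in\sigma_H$ is subcritical if $\alpha E+\Delta<2$ and has positive exponent if $\alpha E+\Delta>2$.
- **(Q5)** [17] If $E\in\sigma_H$ has positive exponent, every neighborhood of $E$ meets $\sigma_H$ in positive measure.
- **(Q6)** [18] Along the continued fraction approximants $p/q$ of $b$, the union over $\phi$ of the periodic spectra converges to $\sigma_H$ up to null sets.

We also use the Thouless formula, including its block Jacobi form [19]. Finally, $g(\theta+\beta)-g(\theta)=f(\theta)$ has an analytic solution whenever $f$ is analytic with zero mean. We call this the cohomological equation.

### S2. The condensate

Fix $\mu>E_0$ and put $\nu=\mu+2-V(\pi)$. For large $C$, the map

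$$u\mapsto u-C^{-1}[(H-\mu)u+u^3]$$

preserves order on functions with values in $[0,\sqrt\nu]$. The constant $\sqrt\nu$ is a supersolution, so its iterates decrease to a solution with $u^2\le\nu$.

By Dini's theorem, the lowest Dirichlet eigenvalue of $H$ on a long enough box is below $\mu$, uniformly in $\phi$. A small multiple of its positive eigenvector, extended by zero, is a subsolution. The iterates stay above it, so $\inf u>0$.

Now let $u,\tilde u$ be solution sequences, bounded above and away from zero, for the potentials $V-\mu$ and $\tilde V-\tilde\mu$. Suppose that $\ell=\sup u/\tilde u>1$. Where this supremum is nearly attained,

$$\frac{u_{n+1}+u_{n-1}}{u_n}\le\frac{\tilde u_{n+1}+\tilde u_{n-1}}{\tilde u_n}+o(1).$$

The two equations then give

$$(\ell^2-1)\inf\tilde u^2\le\sup[(\tilde V-\tilde\mu)-(V-\mu)].$$

This proves uniqueness, evenness, continuity in $(\theta,\mu)$, and monotonicity in $\mu$.

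The linearization of Eq. (2) is $L_+$. It is invertible on continuous functions, because $u^{-1}L_+u$ is strictly diagonally dominant. The analytic implicit function theorem, applied to $V(\cdot+t)$ for small complex $t$, shows that $u$ is analytic.

As $\mu\downarrow E_0$, the solution decreases to some $u_*\ge0$ with $(H-E_0)u_*=-u_*^3$. Along any orbit, a tent function $g$ of height one and width $N$ gives

$$0\le(gu_*,(H-E_0)gu_*)=-\sum_n g_n^2u_{*n}^4+O(1/N).$$

Hence $u_*=0$, and $u\to0$ uniformly by Dini's theorem.

Since $a_-=[u(\theta+\beta)+u(\theta-\beta)]/u(\theta)$, we have $a_->0$ and $\langle a_-\rangle\ge2$. Therefore

$$\mu\le U+\langle V\rangle-2.\tag{S1}$$

Thus $U$ increases continuously and strictly from $0$ to $\infty$ with $\mu$. This proves Result 1(a).

### S3. Reduction to one channel

Put $\psi=u/\sqrt U$ and $w_n=\psi_n\psi_{n+1}$, and define

$$(Dx)_n=\sqrt{w_n}\,(x_{n+1}/\psi_{n+1}-x_n/\psi_n).$$

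Since $L_-\psi=0$, we have $L_-=D^TD$, and hence $L_+\ge2\min u^2>0$. So $\Sigma$ is the spectrum of the nonnegative five-diagonal operator $M=DL_+D^T$. Consider the recursion

$$\begin{aligned}\text{site:}\quad&P_n-P_{n-1}=\psi_n^2Y_n,&&Q_n-Q_{n-1}=\psi_n^2(X_n+2U\psi_n^2Y_n),\\ \text{bond:}\quad&X_{n+1}-X_n=zP_n/w_n,&&Y_{n+1}-Y_n=Q_n/w_n.\end{aligned}\tag{S2}$$

With $x=\psi X$, $y=-\psi Y$ and $f=P/\sqrt w$, it states that $y=D^Tf$, $x=L_+y$ and $Dx=zf$. It is therefore equivalent to $Mf=zf$, and it implies $L_-x=zy$.

Each update is a shear of $\Phi=(X,Y,P,Q)$ that preserves

$$\Omega(\Phi,\Phi')=XP'-PX'+YQ'-QY'.$$

We record $\Phi$ either halfway through each site update or halfway through each bond update. We label it by the phase $\theta$ of the site or of the bond's midpoint. This gives two conjugate cocycles, both denoted by $S_z(\theta)$, and the constructions below apply to both. Reflection acts as $R=\mathrm{diag}(1,1,-1,-1)$ and maps stable vectors at $\theta$ to unstable vectors at $-\theta$.

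As in Johnson's theorem, $S_z$ is uniformly hyperbolic exactly when $z\notin\Sigma$ [20]. Indeed, hyperbolicity gives a bounded Green's function. Its failure over a minimal base gives a bounded solution, and hence a Weyl sequence.

**Lemma 1.** *For every $\lambda\ge0$, $S_\lambda$ has a dominated splitting $\mathcal E^{uu}\oplus\mathcal E^c\oplus\mathcal E^{ss}$ with dimensions $1,2,1$. The plane $\mathcal E^c$ is $\Omega$-orthogonal to the two lines.*

*Proof.* For $\lambda>0$ we use positivity, as in the classical theory of fourth-order equations [21]. The matrix $S_\lambda$ is entrywise nonnegative. It is positive on the diagonal and along the cycle $X\to Q\to Y\to P\to X$. Any three consecutive factors therefore have a strictly positive product, and the cone criterion gives a dominating line. Symplecticity gives the rest of the splitting and the orthogonality.

For $\lambda=0$, $X$ is constant and $L_+y=\psi X$. Since $L_+$ is invertible, the equation with $X=0$ has one solution decaying exponentially to the right and one decaying to the left, uniformly in $\theta$. Choosing $P$ to decay with them gives $\mathcal E^{ss}$ and $\mathcal E^{uu}$. The complementary plane is spanned by a solution $e_1$ with $X=1$ and $y=L_+^{-1}\psi$, and by $e_2=(0,0,1,0)$. Vectors in this plane grow at most linearly in either direction. ∎

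Along $e_1$, the mean increment of $P$ is $-\kappa$, where $\kappa=\langle\psi L_+^{-1}\psi\rangle>0$. By the cohomological equation, we can choose the $P$ component of $e_1$ so that

$$S_0e_1(\theta)=e_1(\theta+\beta)-\kappa e_2 .$$

Fix $\Lambda>\max\Sigma$. By (Q1), the projection $\Pi_z(\theta)$ onto $\mathcal E^c$ along the two lines is analytic for $z$ in a complex neighborhood of $[0,\Lambda]$. We choose a frame by parallel transport, a device used for center bundles in Ref. [22]:

$$\partial_zG_z=[\partial_z\Pi_z,\Pi_z]\,G_z,\qquad G_0=(e_1,e_2).$$

Then $G_z$ spans $\mathcal E^c$, and $\partial_zG_z$ is $\Omega$-orthogonal to $\mathcal E^c$. Hence $\Omega(G_zv,G_zv')=\det(v,v')$.

In this frame, $S_z$ restricts to an analytic cocycle $T_z$, which lies in $SL(2,\mathbb R)$ for real $z$. Its exponent is $\gamma(z)$, and it is uniformly hyperbolic exactly off $\Sigma$.

### S4. Extended phonons

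The cocycle $T_0$ is constant, and hence regular. By (Q1), $T_\lambda$ is regular for small $\lambda$, so $\gamma=0$ on $\Sigma$ near zero.

For the site cocycle, $\Omega(\partial_zS_z\,e_2,e_2)=1/w$. The derivative of the frame does not contribute to $\partial_zT_z$, by orthogonality. Thus

$$T_\lambda=\begin{pmatrix}1+O(\lambda)&\lambda/w+O(\lambda^2)\\-\kappa+O(\lambda)&1+O(\lambda)\end{pmatrix}.$$

Conjugation by $\mathrm{diag}(\lambda^{1/4},\lambda^{-1/4})$ turns this into

$$1+\sqrt\lambda\begin{pmatrix}0&1/w\\-\kappa&0\end{pmatrix}+O(\lambda).$$

This matrix turns every direction in the same sense, through an angle comparable to $\sqrt\lambda$. The rotation number $k(\lambda)$ is continuous, so it covers an interval as $\lambda$ ranges over any $(0,\delta)$.

Almost every value of $k$ is Diophantine relative to $\beta$. At the corresponding small $\lambda$, (Q2) conjugates $T_\lambda$ to a constant rotation, which gives Bloch waves. Applying the same conjugacy to nearby cocycles gives $|k(\lambda')-k(\lambda)|\le C_\lambda|\lambda'-\lambda|$. A null set of points with this property has a null image under $k$. These $\lambda$ therefore form a set of positive measure, which proves Result 1(b).

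### S5. Zero exponent implies no reflection

We adapt Kotani's argument [23]. Related extensions appear in Refs. [22,24].

Let $z=\lambda+i\eta$ with small $\eta>0$, and define the flux $j(\Phi)=\mathrm{Im}(\bar XP+\bar YQ)$. Site updates preserve $j$, and a bond update lowers it by $\eta|P|^2/w$. Over four steps,

$$j(\Phi)-j(S^{(4)}\Phi)=\eta\,s(\Phi),$$

where $s$ sums $|P|^2/w$ over the bonds crossed, with half bonds weighted by $\frac12$. Four consecutive values of $P$ determine $\Phi$, so $s(\Phi)$ is comparable to $|\Phi|^2$.

Let $v_+$ and $v_-$ span the stable and unstable lines in $\mathcal E^c$. Summing the flux identity forward or backward gives $\pm j(v_\pm)\ge c\eta|v_\pm|^2$. Parallel transport removes the first-order term in $\eta$ from the flux in our frame:

$$j(G_zv)=\mathrm{Im}(\bar v_1v_2)+O(\eta^2)|v|^2 .$$

We may therefore write $v_\pm=G_z(1,m_\pm)^T$ with $\pm\mathrm{Im}\,m_\pm>0$. The functions $m_\pm$ are analytic in $z$ and continuous in $\theta$.

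**Lemma 2.** *For every $\theta$, $\arg(m_+-m_-)(\theta,\lambda+i0)=\pi/2$ for almost every $\lambda\in\Sigma_{\rm ext}$. This also holds after any constant $SL(2,\mathbb R)$ change of frame.*

*Proof.* Put $h=\frac12(j+j\circ S^{(4)})$ and define

$$r_\pm=\frac{s(v_\pm)}{|h(v_\pm)|}\ge c,\qquad\tau=\frac{2\sqrt{|h(v_+)h(v_-)|}}{|m_+-m_-|}.$$

In our frame, the Hermitian form $h$ equals $\mathrm{Im}(\bar v_1v_2)+O(\eta)|v|^2$. Its determinant is thus $-\frac14+O(\eta)$. Since $h(v_+)h(v_-)<0$, the Gram determinant of $v_+,v_-$ gives $\tau\le1+C\eta$.

The average of $|\log[j(S^{(4)}v_\pm)/j(v_\pm)]|$ is $8\gamma(z)$. The inequality $|\log(A/B)|\ge2|A-B|/(A+B)$ for $A,B>0$ then gives

$$\langle r_\pm\rangle\le8\gamma/\eta .\tag{S3}$$

First-order perturbation theory applies to the unstable multiplier over four steps. The $z$ derivative of its averaged logarithm is

$$\Big\langle\frac{\sum P(v_+)P(v_-)/w}{\Omega(v_-,v_+)}\Big\rangle ,$$

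with the same weights as in $s$. The Cauchy–Schwarz inequality gives

$$8|\partial_\eta\gamma|\le\langle\tau\sqrt{r_+r_-}\rangle.\tag{S4}$$

The exponent of $\mathcal E^{uu}$ is harmonic across the real axis. By the Thouless formula, $\gamma$ is therefore a logarithmic potential plus a harmonic function. So $\partial_\eta\gamma$ has a finite limit as $\eta\downarrow0$ for almost every $\lambda$. If also $\gamma(\lambda)=0$, then $\gamma/\eta$ has the same limit.

For such $\lambda$, Eqs. (S3) and (S4) give $\langle(1+C\eta-\tau)\sqrt{r_+r_-}\rangle\to0$. Hence $\tau\to1$ in $L^1(d\theta)$. Moreover, $|\mathrm{Im}\,m_\pm/h(v_\pm)-1|\le C\eta r_\pm\to0$ in $L^1$. It follows that

$$\sin\arg(m_+-m_-)\ge\frac{2\sqrt{|\mathrm{Im}\,m_+\,\mathrm{Im}\,m_-|}}{|m_+-m_-|}\to1$$

in measure. Fubini's theorem proves the claim for almost every $\theta$.

The function $\arg(m_+-m_-)$ is bounded and harmonic in $z$, and continuous in $\theta$. Its boundary values are therefore weak-$*$ continuous in $\theta$, so the claim holds for every $\theta$. Nothing in the argument is affected by a constant $SL(2,\mathbb R)$ change of frame. ∎

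### S6. The sum rule

Take $\theta\in\{0,\pi\}$, for either a site or a bond, and $z\notin\Sigma$. Write a basis of the stable plane as a $4\times2$ matrix. Let $B_e$ be its $(X,Y)$ block and $B_o$ its $(P,Q)$ block, and set

$$F(z)=-\det B_o/\det B_e .$$

The stable plane is transverse to its reflection, so

$$\det\begin{pmatrix}B_e&B_e\\B_o&-B_o\end{pmatrix}=4\det B_e\det B_o\ne0.\tag{S5}$$

Thus $F$ is analytic and nonzero off $\Sigma$, and real on $\mathbb R\setminus\Sigma$.

*Large $z$.* With $z=\omega^2$, the vector $\Xi=(x,\omega y)^T$ obeys

$$\Xi_{n+1}+\Xi_{n-1}=A_n\Xi_n,\qquad A_n=\begin{pmatrix}a_-&-\omega\\-\omega&a_+\end{pmatrix}.$$

For large $|z|$, decaying solutions satisfy $\Xi_n=\mathcal M_n\Xi_{n-1}$, where

$$\mathcal M_n=(A_n-\mathcal M_{n+1})^{-1}=A_n^{-1}+O(|\omega|^{-3}).$$

At a symmetric site $0$, the pairs $(X,Y)$ and $(zP,Q)$ correspond to $\Xi_0$ and $\Xi_1-\Xi_{-1}$. At a symmetric bond $(0,1)$, they correspond to $\Xi_0+\Xi_1$ and $\Xi_1-\Xi_0$. Dropping positive constant factors, we obtain

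$$\begin{aligned}F^{\rm site}_\theta&=-\frac{\det(A_0-2\mathcal M_1)}z=1-\frac{(a_+a_-)(\theta)+4}{z}+o(z^{-1}),\\ -zF^{\rm bond}_\theta&=\frac{\det(1-\mathcal M_1)}{\det(1+\mathcal M_1)}=1+\frac{2(a_++a_-)(\theta+\beta/2)}{z}+o(z^{-1}).\end{aligned}\tag{S6}$$

*The argument of $F$.* At a symmetric phase, $R$ commutes with $\Pi_z$. It therefore acts on the parallel frame as a constant real involution of determinant $-1$. After a constant $SL(2,\mathbb R)$ change, the frame consists of an even vector $g_e$ and an odd vector $g_o$. Reflection then gives $m_-=-m_+$.

Split a generator of $\mathcal E^{ss}$ into even and odd parts $h_e+h_o$. Then $h_e-h_o$ generates $\mathcal E^{uu}$, so $h_e,h_o,g_e,g_o$ form a basis. Near $[0,\Lambda]$ we have

$$F=c(z)\,m_+,\qquad c=-\det(h_o,g_o)/\det(h_e,g_e),$$

where $c$ is analytic, nonzero, and real on the real axis.

Choose $\arg F=0$ on the negative axis. The last formula shows that $\arg F$ is bounded in the upper half plane. It also shows that the boundary values lie either all in $[0,\pi]$ or all in $[-\pi,0]$. Equation (S6) at large imaginary $z$ selects $[0,\pi]$.

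For $\lambda>0$, define

$$\xi_\theta=\frac1\pi\arg F_\theta^{\rm site}(\lambda+i0),\qquad\zeta_\theta=1-\frac1\pi\arg F_\theta^{\rm bond}(\lambda+i0).$$

These functions take values in $[0,1]$ and vanish above $\max\Sigma$. The Poisson representation gives

$$\log F^{\rm site}_\theta=\int_0^\infty\frac{\xi_\theta\,d\lambda}{\lambda-z},\qquad\log(-zF^{\rm bond}_\theta)=-\int_0^\infty\frac{\zeta_\theta\,d\lambda}{\lambda-z}.\tag{S7}$$

Comparing the $1/z$ terms with Eq. (S6), we find

$$\int_0^\infty I\,d\lambda=K,\qquad I=\xi_0-\xi_\pi-\zeta_0-\zeta_\pi .\tag{S8}$$

**Lemma 3.** *Almost everywhere, $I\le1$ on $\Sigma_{\rm loc}$, $I=-1$ on $\Sigma_{\rm ext}$, and $I\le0$ off $\Sigma$.*

*Proof.* The first bound is immediate. On $\Sigma_{\rm ext}$, Lemma 2 and $m_-=-m_+$ show that all four functions equal $\frac12$.

For real $\lambda\notin\Sigma$, choose a continuous nonzero bivector $e(\theta)$, $\theta\in\mathbb R$, that represents the stable plane. We may take $e(\theta+2\pi)=\sigma e(\theta)$, where $\sigma=\pm1$ records whether the stable bundle is orientable. The site and bond cocycles are conjugate, so they have the same $\sigma$.

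By transversality, $e(\theta)\wedge Re(-\theta)$ never vanishes, so its sign is constant. Evaluate it at $\theta=0$ and $\theta=\pi$, using $e(-\pi)=\sigma e(\pi)$ and Eq. (S5). This gives

$$\mathrm{sgn}(F_0^{\rm site}F_\pi^{\rm site})=\sigma=\mathrm{sgn}(F_0^{\rm bond}F_\pi^{\rm bond}).$$

All four functions equal $0$ or $1$ in a gap. Thus $\xi_0\ne\xi_\pi$ forces $\zeta_0+\zeta_\pi=1$, and $I\le0$ in every case. ∎

Equation (S8) and Lemma 3 prove Eq. (4).

To obtain Eq. (5), put $d=V(0)-\langle V\rangle-U$. Condition (5) says that $d\ge\sqrt{20W+80}-8>0$. Equation (S1) and $u^2\le\nu$ give

$$\nu\le W-d,\quad a_\pm(0)\ge d+2,\quad a_-\le V-V(\pi)+2,\quad a_+\le a_-+2\nu .\tag{S9}$$

Therefore

$$K\ge(d+2)^2-(4+4\nu)-4(2W+4+2\nu)\ge(d+8)^2-80-20W\ge0 .$$

Together with $|\Sigma_{\rm ext}|>0$, this completes the proof of Result 1.

### S7. Persistence of the localized spectrum

We first define the scalar counterparts of the four functions. For a symmetric lattice $H$, let $m(E)=x_1/x_0$ for the solution that decays to the right. Put

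$$f^{\rm site}=V_0-E-2m,\qquad f^{\rm bond}=\frac{1-m}{1+m}.$$

These functions have argument in $[-\pi,0]$ in the upper half plane, and they are positive below the spectrum. They are finite and nonzero off the spectrum, because a zero or pole would give an even or odd eigenvector. Set $\xi^H=1+\arg f^{\rm site}/\pi$ and $\zeta^H=-\arg f^{\rm bond}/\pi$, and form $I^H$ as in Eq. (S8).

**Lemma 4.** *$I^H=1$ almost everywhere on $\sigma_H\cap\{\alpha E+\Delta>2\}$.*

*Proof.* Fix a compact interval $\mathcal I\subset\{\alpha E+\Delta>2\}$. Replace $b$ by an approximant $p/q$ with $q$ odd. There are infinitely many of these, since consecutive denominators are coprime. Let $t(E,\theta)$ be the trace of the transfer matrix over one period, and put $N(\theta)=\prod_{n=0}^{q-1}[1-\alpha\cos(\theta+n\beta)]$.

Both $N$ and $Nt$ are trigonometric polynomials of degree at most $q$ and period $2\pi/q$. As in Chambers' formula [25], reading off the top harmonic shows that $N$ is affine in $\cos q\theta$ and that

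$$Nt=C_0(E)+C_1(E)\cos q\theta,\qquad C_1=2^{1-q}\,\mathrm{tr}\begin{pmatrix}\alpha E+\Delta&\alpha\\-\alpha&0\end{pmatrix}^{q}.$$

The coefficient $C_1$ is a rescaled Chebyshev polynomial in $\alpha E+\Delta$, or a pure power if $\alpha=0$. It is positive and increasing for $\alpha E+\Delta>2$.

Define

$$\Gamma_q=\{E\in\mathcal I:\ t(E,0)>2,\ t(E,\pi)<-2\}.$$

The functions $N(t\mp2)$ are affine in $\cos q\theta$, and $C_1>0$. So a point of $\mathcal I$ in the union of the periodic spectra either lies in $\Gamma_q$ or has $|t|\le2$ at $\theta=0$ or $\pi$.

The second possibility has vanishing measure as $q\to\infty$. Indeed, the normalized counting measure of the zeros of $t$ converges weakly to the density of states. Hence $q^{-1}\log|t|$ converges in $L^1(\mathcal I)$ to the exponent of $H$, which is positive on $\mathcal I$ by (Q4). By (Q6),

$$|(\sigma_H\cap\mathcal I)\setminus\Gamma_q|\to0 .\tag{S10}$$

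We claim that the periodic version of $I^H$ equals $1$ on $\Gamma_q$. For $E\in\Gamma_q$, choose $\theta_*\in(0,\pi/q)$ with $t(E,\theta_*)=0$. Then $E$ is a simple eigenvalue of the $q$-site ring with Bloch phase $\pi/2$. Follow this eigenvalue as $\Delta$ increases, keeping $\theta_*$ fixed. Along this path,

$$(Nt)(E,0)=C_1(1-\cos q\theta_*),\qquad(Nt)(E,\pi)=-C_1(1+\cos q\theta_*).$$

By the Hellmann–Feynman theorem, $d(\alpha E+\Delta)/d\Delta$ is an expectation value of $1/(1-\alpha\cos\theta)$, which is positive. So $C_1$ increases, and both inequalities that define $\Gamma_q$ persist.

Each of the four symmetric lattices is a translate of the one at $\theta=0$ or the one at $\theta=\pi$. The path therefore avoids their spectra, and the four functions $f$ keep their signs.

As $\Delta\to\infty$, $E/\Delta$ tends to the value of $V/\Delta$ at a phase that is not a multiple of $\pi/q$. The symmetric lattices sample only multiples of $\pi/q$, and $V$ is even and strictly decreasing on $[0,\pi]$. Hence $m\to0$, and eventually $f^{\rm bond}>0$ and $f_0^{\rm site}>0>f_\pi^{\rm site}$. This means $(\xi_0,\xi_\pi,\zeta_0,\zeta_\pi)=(1,0,0,0)$, which proves the claim.

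As $p/q\to b$, the functions $f$ converge in the upper half plane, so their boundary arguments converge weak-$*$. With Eq. (S10), this gives $\int_{\sigma_H\cap\mathcal I}I^H\,dE=|\sigma_H\cap\mathcal I|$. Since $I^H\le1$, the lemma follows. ∎

Now let $U\to0$. By Sec. S2, $a_\pm\to V-E_0$ uniformly. In the limit, one constant rotation diagonalizes every $A_n$. The two expressions in Eq. (S6) therefore converge near $z=\infty$ to

$$-z^{-1}f^{\rm site}(E_0+\omega)f^{\rm site}(E_0-\omega)\qquad\text{and}\qquad f^{\rm bond}(E_0+\omega)f^{\rm bond}(E_0-\omega).$$

The factors at $E_0-\omega$ are positive for $\omega>0$. So these limits have the representation (S7), with densities $\xi^H(E_0+\sqrt\lambda)$ and $\zeta^H(E_0+\sqrt\lambda)$.

Convergence near infinity gives convergence of all moments of the densities. The densities are bounded and supported in a fixed interval, so $I\to I^H(E_0+\sqrt\lambda)$ weak-$*$. Lemmas 3 and 4 now give

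$$|\mathcal S\cap\Sigma_{\rm loc}|\ge\int_{\mathcal S}I\,d\lambda\longrightarrow|\mathcal S| .$$

By (Q4) and (Q5), $\mathcal S$ has positive measure near each of its points. This proves Result 2(a). It also shows that $\inf\Sigma_{\rm loc}\to0$ when $\alpha E_0+\Delta>2$.

### S8. Extended linear ground state

Assume $\alpha E_0+\Delta<2$. The cocycle at $E_0$ is subcritical and has rotation number zero, so it is reducible by (Q2)–(Q4). There is thus a solution $e^{ikn}g(\theta+n\beta)$, with $k$ real and $g$ analytic and $4\pi$-periodic.

Pointwise, $(H-E_0)|g|\le0$. Since $H-E_0\ge0$ on $L^2$ of the circle, equality holds. A zero of $|g|$ would then spread along a dense orbit, so $g$ has no zeros. Hence $\psi_0=|g(\theta)|+|g(\theta+2\pi)|$ is a positive analytic solution of period $2\pi$. We rescale it so that $\langle\psi_0^4\rangle=\langle\psi_0^2\rangle$.

We claim that, for $\mu=E_0+\epsilon$,

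$$u=\sqrt\epsilon\,[\psi_0+O(\epsilon)]\quad\text{in a strip independent of }\epsilon.\tag{S11}$$

Write $\nabla g=g(\cdot+\beta)-g$ and $w_0=\psi_0\,\psi_0(\cdot+\beta)$. The equation $\nabla^*(w_0\nabla\varphi)=\psi_0^2-\psi_0^4$ has an analytic solution. To find it, solve the cohomological equation twice, choosing the first additive constant so that the second equation is solvable. Then $\chi=\psi_0(1+\epsilon\varphi)$ satisfies

$$(H-\mu+\epsilon\chi^2)\chi=\epsilon^2\mathcal R,$$

with $\mathcal R$ bounded in a fixed strip. Substituting $u=\sqrt\epsilon\,\chi(1+\rho)$ into Eq. (2) gives

$$\mathcal L\rho=-\epsilon\chi^4(3\rho^2+\rho^3)-\epsilon^2\chi\mathcal R(1+\rho),\qquad\mathcal L=\nabla^*\chi\,\chi(\cdot+\beta)\nabla+2\epsilon\chi^4 .$$

Shift all coefficients by a complex $t$ in a small fixed strip, where $\chi\,\chi(\cdot+\beta)$ and $\chi^4$ have real parts bounded below by a positive constant. Then $\mathcal L$ is coercive for the norm $\|\rho\|_\epsilon^2=\|\nabla\rho\|_2^2+\epsilon\|\rho\|_2^2$. If $\mathcal L\rho=f$, this and one differentiation in $\theta$ give

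$$\|\rho\|_\epsilon\le C\epsilon^{-1/2}\|f\|_2,\qquad\|\rho'\|_\epsilon\le C(\epsilon^{-1/2}\|f'\|_2+\|\rho\|_\epsilon).$$

So $\|\mathcal L^{-1}\|\le C/\epsilon$ on the Sobolev algebra $H^1$. The contraction principle yields a solution $\rho_t=O(\epsilon)$, analytic in $t$. For real $t$ it is the translate of the real solution $\rho_0$, so $t\mapsto\rho_t(0)$ continues $\rho_0$ to the strip. The resulting $u$ is positive, and the uniqueness in Sec. S2 proves Eq. (S11).

It follows that $S_\lambda$ converges in a fixed strip to the cocycle (S2) with $U=0$ and $\psi\propto\psi_0$. For $\lambda>0$, this limit is conjugate to the direct sum of the cocycles of $H$ at $E_0\pm\sqrt\lambda$. For $\lambda=0$, it grows polynomially throughout the strip.

By (Q4), the limit is regular when $\alpha(E_0+\sqrt\lambda)+\Delta\le2-\delta$. It has no zero exponent when this quantity is at least $2+\delta$. By (Q1) and compactness, both properties persist for small $U$. A regular cocycle with $\lambda\in\Sigma$ has $\gamma=0$, which gives the two assertions about individual excitations. Finally,

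$$\max\Sigma\le\|L_+\|\,\|L_-\|\to(\max\sigma_H-E_0)^2 ,$$

which gives the last statement of Result 2(b).

### S9. The self-consistent Hamiltonian

The lower spectral edge of $H_{\rm eff}=L_-+\mu$ is $\mu$. At this energy, $(u(\theta),u(\theta-\beta))$ is an invariant analytic section. It makes the cocycle triangular with unit diagonal, and the cohomological equation then makes it constant. By (Q1) and (Q3), the nearby spectrum is subcritical and purely absolutely continuous.

Define $I^{\rm eff}$ as in Sec. S7, with potential $V+u^2$. The expansions $f^{\rm site}=V_0-E+O(1/E)$ and $f^{\rm bond}=1+2/E+O(1/E^2)$, together with Eq. (S9), give

$$\int I^{\rm eff}\,dE=a_-(0)-a_-(\pi)-4\ge V(0)-\langle V\rangle-U-4 .$$

The orientation argument of Lemma 3, applied to the stable line, gives $I^{\rm eff}\le0$ in gaps. Where the exponent vanishes, Kotani's theorem [23] and the continuity step of Lemma 2 give $\xi_0=\xi_\pi=\frac12$ almost everywhere. So $I^{\rm eff}\le0$ there too.

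The spectrum with positive exponent therefore has positive measure if $U<V(0)-\langle V\rangle-4$. The same holds for small $U$ when $\mathcal S\ne\emptyset$, by Lemma 4 and the weak-$*$ convergence $I^{\rm eff}\to I^H$.

Theorem 1.1 of Ref. [13] applies to analytic potentials and Diophantine frequencies. It states that the spectrum with positive exponent is pure point, with exponentially decaying eigenfunctions, for all phases outside a set of Hausdorff dimension zero. This proves Result 3.

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[3] S. Ganeshan, J. H. Pixley, and S. Das Sarma, Phys. Rev. Lett. **114**, 146601 (2015).

[4] Y. Wang, X. Xia, J. You, Z. Zheng, and Q. Zhou, *Exact mobility edges for 1D quasiperiodic models*, arXiv:2110.00962.

[5] F. A. An *et al.*, *Observation of tunable mobility edges in generalized Aubry-André lattices*, arXiv:2007.01393.

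[6] Y. Wang *et al.*, Phys. Rev. Lett. **129**, 103401 (2022), arXiv:2204.12730.

[7] S. Lellouch and L. Sanchez-Palencia, Phys. Rev. A **90**, 061602(R) (2014), arXiv:1407.5156.

[8] O. I. Utesov, Y. Kim, and S. Flach, *Mobility edges and fractal states in quasiperiodic Gross-Pitaevskii chains*, arXiv:2506.06642.

[9] L. Ge, S. Jitomirskaya, and J. You, *The Robust Ten Martini Problem*, arXiv:2609.15812.

[10] D. J. Thouless, Phys. Rev. B **28**, 4272 (1983).

[11] J. Avron, P. van Mouche, and B. Simon, Commun. Math. Phys. **132**, 103 (1990).

[12] F. Gesztesy and B. Simon, Acta Math. **176**, 49 (1996).

[13] L. Ge and S. Jitomirskaya, *Supercritical Anderson localization for Diophantine frequencies*, arXiv:2612.25132.

[14] A. Avila, Acta Math. **215**, 1 (2015); A. Avila, S. Jitomirskaya, and C. Sadel, J. Eur. Math. Soc. **16**, 1915 (2014).

[15] L. H. Eliasson, Commun. Math. Phys. **146**, 447 (1992); S. Hadj Amor, Commun. Math. Phys. **287**, 565 (2009).

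[16] A. Avila, *KAM, Lyapunov exponents and the spectral dichotomy for typical one-frequency Schrödinger operators*, arXiv:2307.11071.

[17] D. Damanik, M. Goldstein, W. Schlag, and M. Voda, *Homogeneity of the spectrum for quasi-periodic Schrödinger operators*, arXiv:1505.04904.

[18] S. Jitomirskaya and C. A. Marx, *Analytic quasi-periodic Schrödinger operators and rational frequency approximants*, arXiv:1201.4199.

[19] W. Craig and B. Simon, Commun. Math. Phys. **90**, 207 (1983); J. Chapman and G. Stolz, Ann. Henri Poincaré **16**, 405 (2015).

[20] R. A. Johnson, J. Differ. Equations **61**, 54 (1986); R. J. Sacker and G. R. Sell, J. Differ. Equations **15**, 429 (1974).

[21] W. Leighton and Z. Nehari, Trans. Am. Math. Soc. **89**, 325 (1958).

[22] Z. Wang, D. Xu, and Q. Zhou, *Subordinacy theory for long-range operators: hyperbolic geodesic flow insights and monotonicity theory*, arXiv:2506.23098.

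[23] S. Kotani, in *Stochastic Analysis* (North-Holland, 1984), p. 225; B. Simon, Commun. Math. Phys. **89**, 227 (1983).

[24] A. Avila and R. Krikorian, *Monotonic cocycles*, arXiv:1310.0703; L. Ge, S. Jitomirskaya, and J. You, *Kotani theory, Puig's argument, and stability of The Ten Martini Problem*, arXiv:2308.09321.

[25] W. G. Chambers, Phys. Rev. **140**, A135 (1965).
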